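\documentclass[10pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{teo}{Theorem}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Ed}{\mathscr{E}}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}
\title{\textsc{On the combinatorial Grothendieck conjecture without positivity}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\textsc{Abstract -} \begin{small}For a nondegenerate profinite Dehn multi-twist on a pointed stable curve, we prove that the subgroup of the fundamental group fixed by any representative of the twist comes from a single irreducible component. We deduce the combinatorial Grothendieck conjecture for all outer representations of NN-type, both for isomorphisms and for arbitrary homomorphisms, with no positivity hypothesis and no hypothesis on cusps. In the pro-$\ell$ case the same statements hold for the $n$-step solvable quotients, $n\geq 4$, at the cost of one step. For fixed subgroups we show that this cost cannot be avoided.\end{small}

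\section{Introduction}

Let $\Sigma$ be a non-empty set of primes, $\widehat\Z^\Sigma=\prod_{\ell\in\Sigma}\Z_\ell$, and let $\Pi$ be the pro-$\Sigma$ admissible fundamental group of a pointed stable curve over an algebraically closed field whose characteristic is not in $\Sigma$. The components, the nodes and the marked points (cusps) define conjugacy classes of subgroups of $\Pi$, called verticial, nodal and cuspidal. A family $\lambda=(\lambda_e)$ of elements of $\widehat\Z^\Sigma$ indexed by the nodes defines an outer automorphism $\delta_\lambda$ of $\Pi$, a profinite Dehn multi-twist. The monodromy of a smoothing is of this form, $\lambda_e$ being the thickness of the node $e$.

The combinatorial Grothendieck conjecture predicts that an isomorphism between two such groups which is compatible with the twists respects components and nodes. Mochizuki \cite[Corollary 2.7]{Mo07} proved it when the cuspidal subgroups are preserved and both twists are positive definite, i.e. the $\lambda_e$ are positive rational multiples of a common unit. Hoshi and Mochizuki then introduced the nodally nondegenerate representations (NN-type), for which one only asks that every $\lambda_e$ generate an open subgroup. They proved the conjecture for these in two cases: when there is at least one cusp and the cuspidal subgroups are preserved \cite[Theorem A]{HM11}, and when one of the two twists is positive definite \cite[Theorem 1.9]{HM22}. Versions of such theorems for homomorphisms are due to Tachihara \cite{Ta}. To our knowledge the general case, with neither cusps nor positivity, has remained open.

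Positivity enters through the invariant cycles theorem. Suppose that the curve is proper, with dual graph $\Gamma$. A homology class is invariant exactly when its image in $H_1(\Gamma,\Q_\ell)$ is in the radical of the form $\sum_e\lambda_ez_e^2$. For positive rational weights this radical is zero, so invariant classes come from the components (see \cite[\S5]{CCDI} for this argument in terms of residues and the Laplacian of $\Gamma$). For general weights the statement is false, and it can be false on every finite covering.

We prove that the corresponding statement for loops is nevertheless true: \emph{the subgroup fixed by an automorphism representing a nondegenerate twist is contained in a verticial subgroup} (Theorem \ref{fixed}). It follows that \emph{every equivariant homomorphism maps verticial subgroups into verticial subgroups, and every equivariant isomorphism preserves verticial and nodal subgroups} (Theorem \ref{main}, Corollary \ref{NN}). For $\Sigma=\{\ell\}$ and $n\geq4$, \emph{hypotheses on the $(n+1)$-step solvable quotient give the same conclusions for the $n$-step solvable quotient} (Theorem \ref{solv}).

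The monodromy of a curve is computed by residues along the nodes \cite{CI}, and the only obstruction to prescribing residues is the residue theorem on each component. With torsion coefficients this obstruction dies on coverings of highly divisible degree. An invariant loop survives in a tower of such coverings, and this fact replaces positivity.

For integral $\lambda$, of any signs, the mapping torus is a graph manifold. Wilkes \cite{Wi}, building on Wilton and Zalesskii \cite{WZ}, recovers the decomposition of a closed graph manifold from its profinite group by means of actions on profinite trees. We expect that this method can be adapted to give another proof of Theorem \ref{fixed}, but the solvable quotients do not act on the tree. Multi-twists inside the procongruence mapping class group are studied in \cite{BZ,Bo}, and for geometric monodromy the dual graph is recovered from unipotent fundamental groupoids in \cite{BD}.

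The paper is organized as follows. In \S2 we fix the notation, and in \S3 we study residues in towers of coverings. In \S4 we apply this to invariant loops. We treat the full fundamental group in \S5 and its solvable quotients in \S6. The appendix contains two examples.

\section{Notation and conventions. A Mayer-Vietoris sequence}

Subgroups are closed and homomorphisms are continuous; $\gen{x}$ and $[K,K]$ denote closures. We call $x$ an $\ell$-element if $\gen x$ is pro-$\ell$.

We use the topological model of a pointed stable curve. It is a compact connected oriented surface $S$ with disjoint oriented simple closed curves $c_e$, $e\in\Ed$, the \emph{nodes}, which cut it into \emph{pieces} of negative Euler characteristic. The boundary circles of $S$ are the \emph{cusps}. We orient the edges of the dual graph $\Gamma$. The group $\Pi$ is the pro-$\Sigma$ completion of $\pi_1(S)$, and the pro-$\Sigma$ groups of the pieces and of the nodes inject into it \cite[\S1]{Mo07}. The statements about a single surface which we need for the main theorems are trivial when $\Ed=\emptyset$, so in proving them we assume $\Ed\neq\emptyset$.

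An open subgroup $H\subset\Pi$ is the pro-$\Sigma$ fundamental group of a finite covering $S_H$, whose nodes are the components of the preimages of the $c_e$. Let $\Gamma_H$ be its dual graph and $T=\varprojlim\Gamma_H$. The group $\Pi$ acts on $T$, preserving the orientation of the edges. The stabilizers $\Pi_v$ of vertices and $\Pi_e$ of edges are the verticial and the nodal subgroups, and we write $c_e$ also for the generator of $\Pi_e$ given by the oriented node. For any $K\subset\Pi$ we put $\Gamma_K=K\backslash T=\varprojlim_{H\supset K}\Gamma_H$. A vertex or an edge and its images are denoted by the same letter.

Put $D^0=\Pi$, $D^{m+1}=[D^m,D^m]$, and, by convention, $D^\infty=1$ and $\infty\pm1=\infty$. Put $\Pi^m=\Pi/D^m$ and $\Gamma_m=\Gamma_{D^m}$. The stabilizers in $\Pi^m$ of the vertices and edges of $\Gamma_m$ are the images $\Pi^m_v$, $\Pi^m_e$ of the $\Pi_v$, $\Pi_e$. We again call them verticial and nodal.

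Fix $\ell\in\Sigma$ and put $\Lambda=\Q_\ell/\Z_\ell$. For $H$ open let $H_1(H)=H_1(S_H,\Z_\ell)$ be its maximal abelian pro-$\ell$ quotient, $[x]$ the class of $x\in H$, and $M_v(H)$ the image of $H\cap\Pi_v$, i.e. of the homology of the piece $S_{H,v}$. This submodule is saturated, because $H_1(S_H,S_{H,v};\Z_\ell)$ is torsion-free. We have an exact sequence
\begin{equation}\label{vert}
\textstyle\bigoplus_{v\in\Gamma_H}M_v(H)\longrightarrow H_1(H)\longrightarrow H_1(\Gamma_H,\Z_\ell)\longrightarrow0.
\end{equation}

Choose a base point in each piece. The pro-$\Sigma$ fundamental groupoid is generated by the groups of the pieces and by one path $s_e$ across each node. For $\lambda\in(\widehat\Z^\Sigma)^{\Ed}$ the twist $\delta_\lambda$ is the identity on the groups of the pieces and sends $s_e$ to $c_e^{\lambda_e}s_e$. It acts compatibly on $\Pi$ and on $T$. A \emph{representative} of $\delta_\lambda$ is an automorphism of $\Pi$ in the same outer class. We call $\delta_\lambda$ \emph{nondegenerate at $\ell$} if every $\lambda_e$ has non-zero $\ell$-component, and \emph{nondegenerate} if this holds for all $\ell\in\Sigma$. If a vertex $v$ of $T$ is reached by the path $\gamma$, then $\delta_\lambda$ followed by conjugation by $\gamma\,\delta_\lambda(\gamma)^{-1}$ is a representative which is the identity on $\Pi_v$.

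For $\lambda\in\Z_\ell^{\Ed}$ let $G=\Pi\rtimes\Z_\ell$, where the generator $t$ acts by $\delta_\lambda$, and let $\kappa:G\to\Z_\ell$ be the projection. Then $G$ acts on $T$. The element $t_v=\gamma\,\delta_\lambda(\gamma)^{-1}t$ generates a copy of $\Z_\ell$ and fixes $v$ and all the edges at $v$. The stabilizers are $G_v=\Pi_v\times\gen{t_v}$ and, for $e$ at $v$, $G_e=\Pi_e\times\gen{t_v}$. Let $p_v:G_v\to\Pi_v$ be the projection. If $e$ goes from $v$ to $w$, then $t_v=c_e^{\lambda_e}t_w$, and therefore
\begin{equation}\label{jump}
p_w(g)=p_v(g)\,c_e^{\lambda_e\kappa(g)}\qquad(g\in G_e).
\end{equation}

Every class in $H^1(\Gamma_H,\Lambda)$ dies on the covering that it defines. So the sequence of locally constant cochains $0\to\Lambda\to C^0(T,\Lambda)\to C^1(T,\Lambda)\to0$ is exact. For an open subgroup $W\subset G$, Shapiro's lemma gives the Mayer-Vietoris sequence
\begin{equation}\label{MV}
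\textstyle\bigoplus_{v\in W\backslash T}H^i(W\cap G_v,\Lambda)\longrightarrow\bigoplus_{e\in W\backslash T}H^i(W\cap G_e,\Lambda)\stackrel{\partial}{\longrightarrow}H^{i+1}(W,\Lambda).
\end{equation}
The map $\partial$ commutes with restriction and, up to sign, with cup product by $\kappa\in H^1(W,\Z_\ell)$.

\section{Residues and thin subgroups}

Let $R$ be a compact connected oriented surface. A class $r\in H^1(\partial R,\Lambda)$ extends to $R$ if and only if the sum of its values on the oriented boundary circles is zero. A covering multiplies this sum by its degree. Hence:
\begin{itemize}
\item[(R)] if $\ell^ar=0$, the pull-back of $r$ extends over every connected covering of $R$ of degree divisible by $\ell^a$.
\end{itemize}
For a subgroup $K\subset G$ and a vertex $v$ of $T$ put $d_K(v)=[\Pi_v:p_v(K\cap G_v)]$, a supernatural number. If $K\subset\Pi$, it is just $[\Pi_v:K\cap\Pi_v]$. We say that $K$ is \emph{thin} if $\ell^\infty$ divides $d_K(v)$ for every $v$.

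\begin{lemma}\label{covers}
Let $U_1=\ker(\Pi\to H_1(\Pi)/\ell)$ and $U_2=\ker(U_1\to H_1(U_1)/\ell^2)$. Every node and cusp of $S_{U_1}$ has a primitive homology class, and every piece of $S_{U_2}$ has genus at least $2$.
\end{lemma}
\begin{proof}
A simple closed curve with non-zero class is primitive, and its lifts have non-zero class. So consider a node or cusp $c$ of $S$ whose class is zero. If $c$ is a cusp, it has at least two lifts, and these have non-zero class. If $c$ is a node, it separates $S$, and each side has non-zero image in $H_1(S,\Z/\ell)$, since it has positive genus or at least two cusps. Thus every vertex of the dual graph of the preimage of $c$ has valence at least $2$. This graph contains a cycle, and the deck group is transitive on its edges, so no lift of $c$ separates.

Consequently $S_{U_2}\to S_{U_1}$ has degree $\ell^2$ on every node and cusp. If a piece of genus $g'$ covers with degree $d$ a piece of genus $g$ with $b$ boundary circles, then $2g'-2=d\,(2g-2+b(1-\ell^{-2}))>0$.
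\end{proof}

\begin{lemma}\label{thin}
{\rm(a)} Every subgroup of $D^2$ is thin.

{\rm(b)} Let $3\le m\le\infty$ and $D^m\subset K\subset G$. If $K/D^m$ is abelian and generated by two elements, then $K$ is thin.

{\rm(c)} Let $K$ be thin and let $W\supset K$ be an open subgroup of $G$ or of $\Pi$. For every $a$ there is an open subgroup $W'$ of $W$, containing $K$, such that $\ell^a$ divides $d_{W'}(v)/d_W(v)$ for all $v$.
\end{lemma}
\begin{proof}
(a) By Lemma \ref{covers}, $M_v(U_1)$ has positive rank, while $D^2$ maps to zero in $H_1(U_1)$.

(b) The group $P=p_v(K\cap G_v)$ contains $D^m\cap\Pi_v$, and the quotient is a subquotient of $K/D^m$. As $D^m\subset[U_2,U_2]$, the image of $P\cap U_2$ in $H_1(U_2)$ has rank at most $2$. But $M_v(U_2)$ has rank at least $4$, by Lemma \ref{covers} and the intersection form. So $\ell^\infty$ divides $[\Pi_v:P]$.

(c) For $W'$ open, $d_{W'}$ is constant on $W'$-orbits, hence locally constant. As $W'$ decreases to $K$, the groups $p_v(W'\cap G_v)$ decrease to $p_v(K\cap G_v)$. Thus the sets $\{v:\ell^a\mid d_{W'}(v)/d_W(v)\}$ form a directed open covering of the compact set of vertices of $T$, and one of them is the whole set.
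\end{proof}

\begin{lemma}\label{extend}
Let $K\subset\Pi$ be thin and $H\supset K$ open in $\Pi$. Suppose given classes $\chi_v\in H^1(S_{H,v},\Lambda)$ on some of the pieces, which agree on every node for which both sides are given. Then there are an open $H'$ with $K\subset H'\subset H$ and a class in $H^1(S_{H'},\Lambda)$ which is the pull-back of $\chi_v$ on every piece above $S_{H,v}$, for each given $v$.
\end{lemma}
\begin{proof}
On a node or cusp of $S_H$ take the restriction of $\chi_v$ if it bounds one of the given pieces, and $0$ otherwise. These classes are killed by some $\ell^a$; take $H'$ as in Lemma \ref{thin}(c). Above the given pieces use the pull-backs of the $\chi_v$, and on the other pieces extend the pulled-back boundary values by (R). The resulting classes agree on the nodes, so they come from a class on $S_{H'}$.
\end{proof}

\begin{lemma}\label{two}
Let $K\subset\Pi$ be thin, $x\in K$, and let $v,w$ be vertices of $T$ such that $[x]\in M_v(H)\cap M_w(H)$ for every open $H\supset K$. For each such $H$ with $v\ne w$ in $\Gamma_H$, the class $[x]$ is a $\Z_\ell$-combination of the nodes joining $S_{H,v}$ to $S_{H,w}$.
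\end{lemma}
\begin{proof}
Let $\chi:H_1(H)\to\Lambda$ vanish on these nodes. Apply Lemma \ref{extend} to $\chi$ on $S_{H,v}$ and $0$ on $S_{H,w}$, and call the resulting class $\chi'$. Since $[x]\in M_v(H')$ we have $\chi'(x)=\chi(x)$, and since $[x]\in M_w(H')$ we have $\chi'(x)=0$. We conclude by Pontryagin duality.
\end{proof}

\begin{lemma}\label{shape}
For $m\geq1$ the graph $\Gamma_m$ has no loops and no triangles. For $3\le m\le\infty$ it has no multiple edges; in particular no element of $\Pi$ exchanges two adjacent vertices.
\end{lemma}
\begin{proof}
Let $U\supset D^{m-1}$ be open. The kernel $U'$ of $U\to H_1(\Gamma_U,\Z/\ell^a)$ contains $D^m$, and $\Gamma_{U'}\to\Gamma_U$ is the corresponding unramified covering. As $a$ is arbitrary, a closed path in $\Gamma_m$ has zero class in $H_1(\Gamma_U,\Z)$. Taking $U=\Pi$ we see that its length is even.

Let $m\geq3$ and let $e,e'$ join $v$ and $w$ in $\Gamma_m$. By the above they have the same image in every $\Gamma_U$, hence in $\Gamma_{m-1}$. So $e'=\nu e$ with $\nu\in D^{m-1}$. As $v\ne w$ in $\Gamma_{m-1}$, the element $\nu$ fixes both $v$ and $w$ in $\Gamma_m$. Since $D^m\subset[U,U]$, we get $[\nu]\in M_v(U)\cap M_w(U)$ for all $U$. By Lemmas \ref{thin}(a) and \ref{two}, $[\nu]$ is a combination of nodes for all small $U\supset D^{m-1}$. By Lemma \ref{covers}, the degrees of the nodes in the tower of normal such $U$ become divisible by every power of $\ell$. Pushing forward, we find that $[\nu]=0$ in every $H_1(U)$. This holds for each $\ell\in\Sigma$, so $\nu\in\bigcap_U[U,U]=D^m$ and $e=e'$. The last assertion follows because $\Pi$ preserves the orientation of the edges.
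\end{proof}

\section{The behavior of invariant loops}

The next proposition is our substitute for the invariant cycles theorem. The passage from (a) to (b) by means of the subgroups $U\gen x$ is a standard device of anabelian geometry; compare \cite[\S1]{HM11}.

\begin{prop}\label{key}
Let $\delta_\lambda$ be nondegenerate at $\ell$, let $\tau$ be a representative, and let $3\le n\le\infty$. Let $x\in\Pi$ satisfy $\tau(x)\in xD^{n+1}$.

{\rm(a)} For every open $H$ containing $D^n$ and $x$, the image of $[x]$ in $H_1(\Gamma_H,\Z_\ell)$ is zero.

{\rm(b)} If $x$ is an $\ell$-element, it fixes a vertex of $\Gamma_n$.
\end{prop}
\begin{proof}
The $\ell$-part of $\tau$ in the profinite group $\mathrm{Aut}(\Pi)$ is a limit of powers of $\tau$, and it represents the twist by the $\ell$-component of $\lambda$. So we may assume that $\lambda_e\in\Z_\ell\setminus\{0\}$ and that $\tau$ is an element of $G$ with $\kappa(\tau)=1$, acting by conjugation.

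(a) Choose $k\geq1$ such that $\sigma=\tau^k$ normalizes $H$ and acts trivially on $\Gamma_H$. Then $W=H\gen\sigma$ is open in $G$. Let $\theta\in C^1(\Gamma_H,\Lambda)$, viewed as a $W$-invariant cochain on $T$. The character $\partial\theta:W\to\Lambda$ restricts on $H$, up to sign, to the pairing with the class of $\theta$ in $H^1(\Gamma_H,\Lambda)$. As $H_1(\Gamma_H,\Z_\ell)$ is torsion-free, it suffices to prove that $k\,\partial\theta(x)=0$ for all $\theta$.

Since $\Lambda$ is divisible and $\lambda_e\ne0$, there is $r\in C^1(\Gamma_H,\Lambda)$ with $\lambda_er(e)=\theta(e)$. Let $\ell^a$ kill $r$. For an edge $e$ of $T$ define $\rho_e:\Pi_e\to\Lambda$ by $\rho_e(c_e)=r(e)$. The subgroup $K$ generated by $D^n$, $x$ and $\sigma$ is thin by Lemma \ref{thin}(b). Choose $W'$, with $K\subset W'\subset W$, as in Lemma \ref{thin}(c).

For a vertex $v$ of $T$ put $P_v=p_v(W\cap G_v)$ and $P'_v=p_v(W'\cap G_v)$. Since $t_v$ fixes the edges at $v$, the restriction of $r$ to these edges is $P_v$-invariant. Hence the $\rho_e$, completed by zero on the cusps, define a class on the boundary of the covering of the piece which corresponds to $P_v$. As $\ell^a$ divides $[P_v:P'_v]$, (R) gives a character $\eta_v:P'_v\to\Lambda$ which equals $\rho_e$ on $P'_v\cap\Pi_e$ for every $e$ at $v$. We choose it for one vertex in each $W'$-orbit and transport it by conjugation. If $e$ goes from $v$ to $w$ and $g\in W'\cap G_e$, then by (\ref{jump})
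$$\eta_w(p_w(g))-\eta_v(p_v(g))=\lambda_e\,\kappa(g)\,r(e)=\kappa(g)\,\theta(e).$$
By (\ref{MV}), $\kappa\cup\partial\theta=0$ in $H^2(W',\Lambda)$. So there is a continuous function $\eta:W'\to\Lambda$ with
$$\eta(gh)=\eta(g)+\eta(h)+\kappa(g)\,\partial\theta(h).$$
It is a homomorphism on $W'\cap\Pi\supset D^n$, hence it vanishes on $D^{n+1}$. Write $\sigma x=xz\sigma$ with $z\in D^{n+1}$. Applying $\eta$ gives $\eta(\sigma)+\eta(x)+k\,\partial\theta(x)=\eta(x)+\eta(\sigma)$, as required.

(b) Let $U\supset D^n$ be open and normal, and put $H=U\gen x$. By (a) and (\ref{vert}), the images of the groups $H\cap\Pi_v$ generate the cyclic $\ell$-group $H/U$. So one of them is all of $H/U$, and $x$ fixes a vertex of $\Gamma_U$. An inverse limit of non-empty finite sets is non-empty, so $x$ fixes a vertex of $\Gamma_n$.
\end{proof}

We now pass from elements to subgroups. For $F\subset\Pi$ let $C_m(F)$ be the set of vertices $v$ of $\Gamma_m$ such that $[x]\in M_v(H)$ for all open $H\supset D^m$ and all $x\in F\cap H$. It is stable under $F$. Note that if $x\in H$ fixes a vertex $v$ of $\Gamma_{m+1}$, then $[x]\in M_v(H)$, because $D^{m+1}\subset[H,H]$. In particular the vertices of $\Gamma_{m+1}$ fixed by $F$ map to $C_m(F)$.

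\begin{prop}\label{carrier}
Let $3\le m\le\infty$.

{\rm(a)} If every $\ell$-element of $F$ fixes a vertex of $\Gamma_{m+1}$, then $C_m(F)\ne\emptyset$.

{\rm(b)} If $F$ contains an $\ell$-element $x\notin D^m$, then distinct vertices of $C_m(F)$ are adjacent, and $F$ fixes every vertex of $C_m(F)$.
\end{prop}
\begin{proof}
(a) An element of $F\cap H$ has the same class as its $\ell$-part. So the image of $F\cap H$ in $H_1(H)$ is covered by the finitely many saturated submodules $M_v(H)$. A $\Q_\ell$-vector space is not a finite union of proper subspaces, hence the set $C_H$ of the $v\in\Gamma_H$ for which $M_v(H)$ contains this image is non-empty. For $H'\subset H$ the set $C_{H'}$ maps to $C_H$, since $F\cap H'$ has finite index in $F\cap H$ and $M_v(H)$ is saturated. Therefore $C_m(F)=\varprojlim C_H\ne\emptyset$.

(b) Let $v\ne w$ be in $C_m(F)$. Take $U\supset D^m$ open and normal, with $x\notin U$ and $v\ne w$ in $\Gamma_U$, and put $H=U\gen x$. The group $H/U$ is a quotient of $H_1(H)$. So $[x]\neq0$, and $[x]\in M_v(H)$ implies that $x$ fixes $v$ in $\Gamma_U$. Likewise it fixes $w$, and thus $v\ne w$ in $\Gamma_H$. Lemma \ref{two}, applied to the thin group $D^m\gen x$, gives an edge joining them in $\Gamma_H$, and any lift joins them in $\Gamma_U$. In the limit they are adjacent in $\Gamma_m$. By Lemma \ref{shape}, $C_m(F)$ has at most two elements, and $F$ cannot exchange them.
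\end{proof}

\section{The case of the full fundamental group}

\begin{teo}\label{fixed}
Let $\tau$ be a representative of $\delta_\lambda$ and let $F\subset\Pi$ be a subgroup fixed pointwise by $\tau$. Suppose that $\delta_\lambda$ is nondegenerate, or that it is nondegenerate at $\ell$ and $F$ contains a non-trivial $\ell$-element. Then $F$ is contained in a verticial subgroup.
\end{teo}
\begin{proof}
If $F\neq1$, the first case reduces to the second for a suitable $\ell$. Apply Propositions \ref{key}(b) and \ref{carrier} with $n=m=\infty$.
\end{proof}

Let $\Pi'$, $T'$, $\Gamma'_m$ and a twist $\delta_\mu$ be attached to a second pointed stable curve. A homomorphism $\varphi:\Pi^m\to\Pi'^m$ is called \emph{equivariant} if $\varphi\delta_\lambda$ and $\delta_\mu\varphi$ differ by an inner automorphism of the target.

\begin{teo}\label{main}
Let $\varphi:\Pi\to\Pi'$ be equivariant.

{\rm(a)} If $\delta_\mu$ is nondegenerate, $\varphi$ maps every verticial subgroup into a verticial subgroup.

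{\rm(b)} If $\varphi$ is bijective and both twists are nondegenerate at some common $\ell$, there is a unique $\varphi$-equivariant isomorphism of unoriented graphs $T\cong T'$. In particular $\varphi$ induces bijections on verticial subgroups and on nodal subgroups, and an isomorphism of the dual graphs.
\end{teo}
\begin{proof}
(a) Let $\sigma$ be a representative of $\delta_\lambda$ which is the identity on $\Pi_v$. Then $\varphi\sigma=\tau\varphi$ for some representative $\tau$ of $\delta_\mu$. So $\tau$ fixes $\varphi(\Pi_v)$ pointwise, and Theorem \ref{fixed} applies.

(b) We use two properties of $T$.
\begin{itemize}
\item[(i)] \emph{If $\Pi_v\subset\Pi_w$, then $v=w$.} Indeed, for $H\subset U_2$ the intersection form is non-zero on $M_v(H)$, by Lemma \ref{covers}, while distinct pieces are orthogonal. So $M_v(H)\subset M_w(H)$ forces $v=w$ in $\Gamma_H$.
\item[(ii)] \emph{Two distinct vertices are adjacent if and only if a non-trivial $\ell$-element $x$ fixes both.} In one direction take the $\ell$-part of $c_e$; in the other apply Proposition \ref{carrier}(b) to $\gen x$.
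\end{itemize}
Verticial subgroups contain non-trivial $\ell$-elements, so the argument of (a) applies to $\varphi$ and to $\varphi^{-1}$. Thus $\varphi(\Pi_v)\subset\Pi'_{v'}\subset\varphi(\Pi_w)$ for some $v'$ and $w$. By (i) these are equalities and $v'$ is unique. The bijection $v\mapsto v'$ is $\varphi$-equivariant, hence continuous, and it is the only such bijection. By (ii) it preserves adjacency in both directions. As there are no multiple edges, it extends uniquely to an isomorphism of graphs.
\end{proof}

An outer representation of NN-type has an open subgroup whose generator acts by a twist with every $\lambda_e\widehat\Z^\Sigma$ open \cite[\S\S4--5]{HM12}. Such a twist is nondegenerate. Moreover, an isomorphism which preserves verticial, nodal and cuspidal subgroups comes from an isomorphism of semi-graphs of anabelioids, i.e. is \emph{graphic} \cite[Proposition 1.5]{Mo07}. Theorem \ref{main} therefore gives:

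\begin{cor}\label{NN}
An isomorphism $\Pi\cong\Pi'$ compatible with outer representations of NN-type preserves verticial and nodal subgroups. It is graphic if and only if it preserves cuspidal subgroups. For proper curves it is always graphic.
\end{cor}

We can also allow the coordinates to be zero divisors.

\begin{cor}
If all $\lambda_e$ and all $\mu_e$ are non-zero, every equivariant isomorphism $\Pi\cong\Pi'$ induces a bijection on nodal subgroups.
\end{cor}
\begin{proof}
The isomorphism conjugates the $\ell$-parts of the two outer automorphisms. Forget the nodes at which the $\ell$-components vanish and apply Theorem \ref{main}(b). Every node is retained for some $\ell$.
\end{proof}

\section{Solvable quotients}

In this section $\Sigma=\{\ell\}$, $4\le n<\infty$ and $N=D^{n-1}$.

\begin{teo}\label{solv}
{\rm(a)} If $\tau$ represents a nondegenerate twist, the image in $\Pi^n$ of the subgroup of $\Pi^{n+1}$ fixed by $\tau$ is contained in a verticial subgroup.

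{\rm(b)} Let $\varphi:\Pi^{n+1}\to\Pi'^{\,n+1}$ be equivariant, with $\delta_\mu$ nondegenerate. The induced map $\varphi_n:\Pi^n\to\Pi'^{\,n}$ sends verticial subgroups into verticial subgroups.

{\rm(c)} If moreover $\varphi$ is bijective and $\delta_\lambda$ is nondegenerate, there is a unique $\varphi_n$-equivariant isomorphism of unoriented graphs $\Gamma_n\cong\Gamma'_n$. In particular $\varphi_n$ induces bijections on verticial subgroups and on nodal subgroups.
\end{teo}
\begin{proof}
We use Lemmas \ref{exist} and \ref{unique} below.

(a) Let $F\subset\Pi$ be the preimage of the fixed subgroup. By Propositions \ref{key}(b) and \ref{carrier}(a) there is a vertex $v\in C_{n-1}(F)$. It is fixed by $F$: this is clear if $F\subset N$, and otherwise follows from Proposition \ref{carrier}(b). Let $\Phi$ be the fibre of $\Gamma_n\to\Gamma_{n-1}$ above $v$. By Lemma \ref{exist} every element of $F$ has a fixed point in $\Phi$. Since the abelian group $N/D^n$ is transitive on $\Phi$, it follows that $F\cap N$ acts trivially. So the solvable group $F_0=F/(F\cap N)$ acts on $\Phi$, and by Lemma \ref{unique} each non-trivial element has exactly one fixed point. If $F_0=1$ we are done. Otherwise take a non-trivial abelian normal subgroup $B$ of $F_0$. It fixes the unique fixed point of any of its non-trivial elements. This is the only point fixed by $B$, so it is fixed by $F_0$.

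(b) This follows from (a) as in Theorem \ref{main}(a).

(c) The proof of Theorem \ref{main}(b) applies once we have the following versions of (i) and (ii).

\emph{If $\Pi^n_v\subset\Pi^n_w$, then $v=w$ in $\Gamma_n$.} We have $M_v(H)\subset M_w(H)$ for all open $H$ with $N\subset H\subset U_2$, so $v=w$ in $\Gamma_{n-1}$ as before. For an edge $e$ at $v$, the element $c_e$ is not in $N$, by Lemma \ref{covers}, and it fixes $v$ and $w$ in $\Gamma_n$. Lemma \ref{unique} gives $v=w$.

\emph{Distinct vertices $v,w$ of $\Gamma_n$ are adjacent if and only if some $x\notin N$ fixes both.} If they are joined by $e$, take $x=c_e$. Conversely, given $x$, the images of $v,w$ in $\Gamma_{n-1}$ are distinct by Lemma \ref{unique}. By Proposition \ref{carrier}(b) and Lemma \ref{shape} they are joined by a unique edge $e$. It is also the only edge joining them in $\Gamma_K$, where $K=N\gen x$. Hence, given an open $H\supset K$, for sufficiently small open $H'\supset K$ all edges joining $v$ and $w$ in $\Gamma_{H'}$ lie above the edge $e$ of $\Gamma_H$. By Lemma \ref{two}, applied to $H'$, the class $[x]\in H_1(H)$ comes from $H\cap\Pi_e$. By Lemma \ref{exist}, $x$ fixes an edge of $\Gamma_n$ above $e$. Its ends are $v$ and $w$, by Lemma \ref{unique}.
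\end{proof}

\begin{lemma}\label{exist}
Let $x\in\Pi$, $K=N\gen x$, and let $s$ be a vertex or an edge of $T$. If $[x]$ comes from $H\cap\Pi_s$ for every open $H\supset K$, then $x$ fixes $\nu s$ in $\Gamma_n$ for some $\nu\in N$.
\end{lemma}
\begin{proof}
We have $x\in(H\cap\Pi_s)[H,H]$ for all $H$. By compactness $x=yz$ with $y\in K\cap\Pi_s$ and $z\in[K,K]\subset N$. Then $K=N\gen y$, and $N/D^n$ is abelian, so $z\equiv y^{-1}\nu y\nu^{-1}$ modulo $D^n$ for some $\nu\in N$. Thus $x\equiv\nu y\nu^{-1}$.
\end{proof}

\begin{lemma}\label{unique}
An element $x\notin N$ fixes at most one vertex in each fibre of $\Gamma_n\to\Gamma_{n-1}$.
\end{lemma}
\begin{proof}
Suppose that $x$ fixes $v$ and $\nu v$ in $\Gamma_n$, with $\nu\in N$. We may assume $x\in\Pi_v$. Let $U\supset N$ be open and let $\theta:U\to\Lambda$ be a character vanishing on $U\cap\Pi_v$. We claim that $\theta(\nu)=0$. This gives $\nu\in(U\cap\Pi_v)[U,U]$ for all $U$, hence $\nu\in\Pi_vD^n$ and $\nu v=v$.

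Each $D^i/D^{i+1}$ is an inverse limit of free $\Z_\ell$-modules, so $\Pi/N$ is torsion-free. Replacing $x$ by a power, we may therefore assume that $K=N\gen x\subset U$. Let $\psi:K\to K/N\cong\Z_\ell$ send $x$ to $1$. The group $K$ is thin, so its index in $\Pi$ is divisible by $\ell^\infty$. For $H$ open, $H^2(H,\Lambda)$ is $0$ or $\Lambda$, and restriction is multiplication by the index. Hence $H^2(K,\Lambda)=0$, and there is a continuous $\eta:K\to\Lambda$ with
$$\eta(gh)=\eta(g)+\eta(h)+\psi(g)\theta(h).$$

On $K\cap\Pi_v$ the function $\eta$ is a character. It extends to a character of $H\cap\Pi_v$ for some open $H\supset K$. We may take $H$ inside the kernel of $\Pi\to H_1(\Gamma,\Z/\ell)$, which contains $K$; then $\Gamma_H$ has no loops. By Lemma \ref{extend} the character of $K\cap\Pi_v$ extends to $K$. Subtracting this extension, we may assume that $\eta$ vanishes on $K\cap\Pi_v$.

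Now $\eta$ is a homomorphism on $N$, so it vanishes on $(N\cap\Pi_v)D^n$. This group contains $y=\nu^{-1}x\nu x^{-1}$, because $x$ fixes $\nu v$ in $\Gamma_n$. Applying $\eta$ to $x\nu=\nu yx$ we get $\theta(\nu)=0$.
\end{proof}

\appendix
\section{Two examples}

We first show that the invariant cycles theorem can fail on all coverings. Let $S$ be closed of genus $3$, cut by two nodes into two pieces of genus $1$, and take $\lambda=(1,-1)$. This twist is nondegenerate. The two nodes are homologous up to sign, so it acts trivially on $H_1(\Pi)$. Let $z$ be a class with non-zero image in $H_1(\Gamma,\Z_\ell)$. For every open $H$, the transfer of $z$ to $S_H$ is fixed by a power of the twist. Its image in $H_1(\Gamma_H,\Z_\ell)$ is non-zero, since its push-forward to $S$ is $[\Pi:H]z$.

Next we show that $n+1$ cannot be replaced by $n$ in Theorem \ref{solv}(a), even for a positive twist. Let $\Sigma=\{\ell\}$, let $S$ be closed of genus $4$, cut by one node into two pieces of genus $2$, and take $\lambda=1$. For each vertex $u$ of $T$ there is a surjection from $\Pi$ to a free pro-$\ell$ group $L$ of rank $2$ which kills the node and maps $\Pi_u$ onto $L$. So for $m\geq0$ we can choose $\nu_u\in\Pi_u\cap D^m$ whose image is not in the $(m+1)$-th derived subgroup of $L$. For small open $U\supset D^m$, the class $[\nu_u]$ is then outside the span of the nodes. Modulo this span, the sum of the modules $M_w(U)$, $w\in\Gamma_U$, is direct.

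Suppose that $u\ne v$ in $\Gamma_m$ and $t_u\equiv t_v$ modulo $D^m$. This holds for $m=0$, with $u$ and $v$ above the two pieces. By the preceding remarks, $\nu_u\nu_v$ fixes no vertex of $\Gamma_{m+1}$, and $\nu_uv\ne v$ in $\Gamma_{m+1}$. On the other hand $t_v$ commutes with $\nu_v$, and it commutes with $\nu_u$ modulo $D^{m+1}$. Hence $\nu_u\nu_v$ is an element of $\Pi^{m+1}$ which is fixed by $t_v$ and lies in no verticial subgroup. The pair $(\nu_uv,v)$ satisfies our hypothesis for $m+1$, so by induction such elements exist in every $\Pi^n$ with $1\le n<\infty$.

\end{document}
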